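\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\QMod}{QMod}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

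\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title[Quasi-modularity for bielliptic surfaces]{A Short Proof of Quasi-Modularity for the Gromov-Witten Invariants of Bielliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Blomme expressed the GW-invariants of bielliptic surfaces with point insertions as counts of pearl diagrams, and showed that their generating series are quasi-modular. We give a shorter proof of both results, for all seven types of surfaces. The multiplicity of a diagram comes from the degree of an endomorphism of an abelian variety. The quasi-modularity comes from moving one vertex of a graph once around a circle, and uses neither Jacobi forms nor elliptic functions.
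\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}

\subsubsection{Bielliptic surfaces and their invariants}
A bielliptic surface $S$ is a free quotient $(E\times F)/G$ of a product of elliptic curves. The group $G$ translates $F$, and its action on $E$ has a linear part of order $n=2,3,4$ or $6$. Modulo torsion, $H_2(S,\ZZ)$ has a basis $(\sfe,\sff)$ proportional to the classes of $E$ and $F$. For $g\geqslant2$, the GW-invariant $\gen{\pt^{g-1}}^S_{g,\varpi}$ is the virtual number of connected genus $g$ curves of class $\varpi$ through $g-1$ points. We study the series
$$F_g^S(\sfp,\sfq)=\sum_{a,b\geqslant1}\gen{\pt^{g-1}}^S_{g,a\sfe+b\sff}\,\sfp^a\sfq^b .$$

\subsubsection{Degeneration and diagrams}
These numbers were computed by T.~Blomme \cite{Bl}. He degenerates $S$ to a necklace of ruled surfaces, which turns each invariant into a sum over decorated graphs, the \textit{pearl diagrams}. Their multiplicities are found by expanding the diagonal class on every edge. Since the double curves are elliptic, this requires relative invariants with odd insertions, and an analysis of signs and monodromy along the cycles of the graph.

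\subsubsection{Sums over graphs}
The dependence on $\sfq$ is then governed by series counting covers of a circle by a fixed graph. In level one, such series are quasi-modular by a theorem of E.~Goujard and M.~M\"oller \cite{GM}, who write them as iterated periods of elliptic functions. Other treatments of these periods are due to G.~Oberdieck and A.~Pixton \cite[Appendix]{OP18} and to S.~Li and J.~Zhou \cite{LZ}, and recent work on graph sums \cite{Mo} still goes through them. Blomme extends the method of \cite{OP18} to $\Gamma_1(n)$, using quasi-Jacobi forms in several variables with poles along translated diagonals.

\subsection{Results}
Both theorems below are due to Blomme, and we keep his degeneration and his diagrams. Our contribution is to replace the two technical parts of his proof.

\subsubsection{Multiplicities as determinants}
Pearl diagrams are recalled in Definition \ref{defi-diagram}. Let $\zeta$ be a primitive $n$-th root of unity and set $\tau_n(h)=|1-\zeta^h|^2$.

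\begin{theom}[Propositions \ref{prop-correspondence} and \ref{prop-explicit}]
The invariant $\gen{\pt^{g-1}}^S_{g,\varpi}$ counts the pearl diagrams of genus $g$ and degree $\varpi$ in which each component of the complement of the flat vertices has exactly one cycle $\gamma$, with multiplicity
$$m(\PPP)=\prod_\gamma\tau_n(h_\gamma)\prod_{V\text{ non-flat}}a_V^{n_V-1}\sigma_1(a_V)\prod_{e\in\E_{\mathrm{flat}}}w_e\prod_{e\notin\E_{\mathrm{flat}}}w_e^3 .$$
\end{theom}

We never expand the diagonal. Each vertex imposes linear equations on the positions of the adjacent nodes in an elliptic curve, so a diagram contributes the number of solutions of a square linear system. This number is $|\det M|^2$ for an explicit matrix $M$ over $\ZZ[\zeta]$. No odd insertion and no sign enters the computation.

\subsubsection{Quasi-modularity}
As in \cite{Bl,GM}, a quasi-modular form may be a sum of forms of different weights.

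\begin{theom}[Theorem \ref{theo-main}]
For every bielliptic surface $S$ and every $g\geqslant2$, we have $F_g^S=\sum_\Gamma A_\Gamma(\sfp)B_\Gamma(\sfq)$, where $\Gamma$ runs over finitely many graphs, $A_\Gamma$ is quasi-modular for $SL_2(\ZZ)$, and $B_\Gamma$ is quasi-modular for $\Gamma_1(n)$. All weights are at most $4g-4$.
\end{theom}

The idea is to prove a more general statement, Theorem \ref{theo-graph}, in which a cover of the circle is counted with an arbitrary polynomial in the weights $w_e$, the heights $h_e$ and the characters $\zeta^{h_e}$. This larger class of series supports a direct induction:
\begin{itemize}[label=$\ast$]
\item moving a vertex once around the circle is a summation by parts in the heights;
\item the boundary terms occur when two vertices meet, and they are series of the same kind with one vertex fewer;
\item a graph with one vertex gives products of derivatives of Eisenstein series.
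\end{itemize}
This induction takes the place of Sections 5.1 and 5.2 of \cite{Bl}. Loops and congruence conditions need no separate treatment. The value of $\det M$ is not needed either, since $|\det M|^2$ is visibly a function of the allowed kind.

\subsubsection{Inputs and related ideas}
We take as known the classification of bielliptic surfaces, the Tate curve, relative GW theory with its degeneration formula, and the classical facts on modular forms stated in Section \ref{sec-eisenstein}. The proofs of the two theorems use no result of \cite{Bl} and no earlier theorem on graph sums or periods.

Several ingredients have precedents. The hypersurface and the count of isogenies in Proposition \ref{prop-vertex} appear in \cite[Section 3.4]{Bl}; see \cite{OP23,BC} for related and finer computations. Writing a multiplicity as a determinant is customary in tropical geometry \cite{NS}, and our determinant is of the type evaluated by R.~Forman \cite{Fo} and R.~Kenyon \cite{Ke}. Our summation by parts is an elementary counterpart of the contour shift used in \cite{GM,OP18,LZ,Bl}. Lemma \ref{lem-poly} is an instance of Ehrhart reciprocity, which A.~Buryak and P.~Rossi use in a similar way in \cite{BR}.

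\subsection{Further directions}
Theorem \ref{theo-graph} accepts any polynomial dependence on the weights. In Remark \ref{rem-lambda} we combine it with Blomme's refined multiplicities to get quasi-modularity with a $\lambda$-class, as anticipated in \cite[Section 1.3.3]{Bl}. It may also be useful for the cycle-valued conjecture of G.~Oberdieck and B.~Williams \cite[Section 11]{OW}, which we do not address.

\subsection{Plan of the paper}
Section \ref{sec-surfaces} sets up the degeneration, and Section \ref{sec-relative} computes the contribution of a vertex. Section \ref{sec-diagrams} assembles these contributions. Section \ref{sec-regularity} proves the quasi-modularity; its first two subsections involve no geometry.

\section{Bielliptic surfaces and their degeneration}\label{sec-surfaces}

\subsection{The classification}
By the theorem of Bagnera and de Franchis \cite[Chapter VI]{Be}, we can write $S=(E\times F)/G$, where $G=\gen{\varphi}\times\gen{\psi}\simeq\ZZ/n\ZZ\times\ZZ/n'\ZZ$ is a subgroup of $F$ acting on it by translations, and $(n,n')$ is one of
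$$(2,1),\ (2,2),\ (3,1),\ (3,3),\ (4,1),\ (4,2),\ (6,1).$$
On $E$, the element $\varphi$ is the multiplication by $\zeta^{-1}$, for a primitive $n$-th root of unity $\zeta$, and $\psi$ is the translation by a point of order $n'$ fixed by $\varphi$. In particular $\ZZ[\zeta]$ acts on the elliptic curve $\tE=E/\gen{\psi}$.

The classes $\sfe=[E]/n'$ and $\sff=[F]/n$ form a basis of $H_2(S,\ZZ)$ modulo torsion \cite[Theorem 1.4]{Se}. As $[E]\cdot[F]=nn'$, the class $\varpi=a\sfe+b\sff$ is characterized by
\begin{equation}\label{eq-degree}
\varpi\cdot[F]=na,\qquad\varpi\cdot[E]=n'b .
\end{equation}

\subsection{The necklace}\label{sec-necklace}
We recall the degeneration of \cite[Section 2.4]{Bl}, in a form that covers the seven types at once. Fix an even integer $L\geqslant2$. Let $\FFF$ be the Tate family over the unit disk, with smooth total space, fibers $\FFF_t=\CC^*/t^{nL\ZZ}$, and central fiber a cycle of $nL$ lines.

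Choose a direct basis $(\omega_1,\omega_2)$ of the periods of $F$ with $\varphi=\omega_2/n$, and write $\psi=(c_1\omega_1+c_2\omega_2)/n'$. Since $n'$ divides $n$ and $\gen{\varphi}\cap\gen{\psi}=0$, the integer $c_1$ is prime to $n'$. Adding a multiple of $\omega_2$ to $\omega_1$, we may thus assume $c_2=0$. This identifies $F$ with a fiber $\FFF_t$ in such a way that $\varphi=t^L$ and $\psi$ is a root of unity.

Both translations extend to $\FFF$. On the central fiber, $\varphi$ rotates the cycle by $L$ steps and $\psi$ rescales each line. So $G$ acts freely on $E\times\FFF$, and $\SSS=(E\times\FFF)/G$ is a family with smooth total space having $S$ as a fiber. Near $t=0$ it is part of a projective family, because $\FFF$ is there a neighborhood of a singular fiber of the elliptic modular surface of level $nL$.

The central fiber of $\SSS$ is a necklace of $L$ copies $X_1,\dots,X_L$ of $X=(E\times\PP^1)/\gen{\psi}$. The surface $X$ is the projective completion of a degree $0$ line bundle on $\tE$, with two boundary sections $D^\pm\simeq\tE$. For $i<L$, the curve $D_i^+$ is glued to $D_{i+1}^-$ by the identity of $\tE$, while $D_L^+$ is glued to $D_1^-$ by $z\mapsto\zeta z$.

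The class $[F]$ extends to a fiber of $\SSS\to E/G$, which cuts $n$ rulings on each $X_i$. The class $[E]$ extends to the image of the product of $E$ with the zero section. This divisor meets a single $X_i$, along a fiber of $X\to\PP^1/\gen{\psi}$, and such a fiber is equivalent to $n'D^\pm$. By \eqref{eq-degree}, for a curve in the central fiber, $a$ is the total degree over $\tE$ and $b$ is the total contact order along any one double curve.

\section{Relative invariants of the components}\label{sec-relative}

\subsection{Notation}
Let $X$ be the projective completion of a degree $0$ line bundle $\LL$ on $\tE$, so that $\mathcal{O}(D^+-D^-)$ is the pull-back of $\LL$. Let $\mu=(\mu_1,\dots,\mu_k)$, with $k\geqslant2$, be non-zero integers of sum $0$. For any elliptic curve $C$, we also write $\mu:C^k\to C$ for the map $(z_i)\mapsto\sum\mu_iz_i$.

For $\epsilon\in\{0,1\}$, let $\M$ be the space of relative stable maps \cite{Li1} from connected genus $g$ curves to $(X,D^-\cup D^+)$, of degree $a$ over $\tE$, with the following markings:
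\begin{itemize}[label=$\ast$]
\item points $x_1,\dots,x_k$, where $x_i$ has contact order $|\mu_i|$ with $D^{\sgn\mu_i}$;
\item if $\epsilon=1$, a point $x_0$ sent to a fixed point $P\notin D^\pm$ above $0\in\tE$.
\end{itemize}
Its virtual dimension is $g+k-1-\epsilon$. The points $x_1,\dots,x_k$ give a map $\ev:\M\to\tE^k$, and we let
$$\Omega^\epsilon_{g,a}(\mu)\in H^*(\tE^k,\QQ)$$
be Poincar\'e dual to $\ev_*[\M]^{\mathrm{vir}}$. This class has even degree. By deformation invariance, it does not depend on $\LL$.

The target of a relative stable map is a chain of copies of $X$, one of which is the main copy. Every point of the source above a boundary section of some copy is either one of $x_1,\dots,x_k$ or a node with the same contact order on both branches. A rational component lies above a point of $\tE$ and has at least two special points. If it has exactly two, it covers a ruling and is totally ramified at these points, which lie on the two sections; we call it a \textit{cylinder}. Stability forbids an extra copy of $X$ containing only cylinders.

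\subsection{Computation of the relative classes}

\begin{prop}\label{prop-vertex}
The only non-zero classes $\Omega^\epsilon_{g,a}(\mu)$ are the following, where $\Delta\subset\tE^2$ is the diagonal and $a\geqslant1$:
\begin{gather*}
\Omega^0_{0,0}(w,-w)=\frac{[\Delta]}{|w|},\qquad
\Omega^1_{0,0}(w,-w)=\pt\otimes\pt,\\
\Omega^1_{1,a}(\mu)=a^{k-1}\sigma_1(a)\,\mu^*\pt .
\end{gather*}
\end{prop}

\begin{proof}
Suppose first that $a=0$. The image of $\ev$ lies in the small diagonal if $\epsilon=0$, and in the origin if $\epsilon=1$. A non-zero class thus needs $g+k-1-\epsilon\leqslant1-\epsilon$, that is $g=0$ and $k=2$. The source is then a tree with one contact point on each side, and stability leaves only the covers $x\mapsto x^{|w|}$ of the rulings. For $\epsilon=0$ they are parametrized by $\tE$ and have $|w|$ automorphisms. For $\epsilon=1$ there is one such map, and it has no automorphism. This gives the first two formulas.

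Suppose now that $a\geqslant1$, so that $g\geqslant1$. We choose $\LL$ to correspond to a non-torsion point $\lambda\in\tE$.

\smallskip
\textbf{Step 1: the genus.} Pull back the relation $D^+-D^-\sim\LL$ to each component of the source, push it forward to $\tE$, and add. The contributions of the nodes cancel, so $\ev$ takes values in $Z=\mu^{-1}(a\lambda)$, which has dimension $k-1$. A non-zero class thus needs $g\leqslant\epsilon$, that is $g=\epsilon=1$.

The virtual dimension is now $\dim Z$, so the push-forward can be computed above any dense open subset of $Z$. We use the set $U$ where $0,z_1,\dots,z_k$ are distinct. It is dense for two reasons. A component of $Z$ is invariant under diagonal translations, so it does not lie in $\{z_i=0\}$. If it lay in $\{z_i=z_j\}$, we would have $\mu=(w,-w)$ and $a\lambda=0$.

\smallskip
\textbf{Step 2: the maps above $U$.} The source of such a map is a smooth genus $1$ curve $C$ with rational trees attached. Each tree lies above a point of $\tE$, so it carries at most one marking. A tree with $v$ components therefore has at most $2v$ special points in total, and all its components are cylinders. It follows that $x_0\in C$, so $C$ maps to the main copy of $X$. By stability there is no other copy. Hence no node lies on a section, and there is no tree at all.

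\smallskip
\textbf{Step 3: the count.} A map above $U$ therefore consists of a degree $a$ isogeny $\pi:(C,x_0)\to(\tE,0)$ and of points $x_i\in C$ with $\mathcal{O}(\sum\mu_ix_i)\simeq\pi^*\LL$. Indeed, the lift to $X$ is the meromorphic section of $\pi^*\LL$ with this divisor, normalized by $P$. This description also holds in families. There are $\sigma_1(a)$ isogenies, all rigid and without automorphisms. For each of them, $(x_i)$ ranges over a dense open subset of a fiber $Z_C$ of $\mu:C^k\to C$. So above $U$ the space $\M$ is smooth of the expected dimension, and its virtual class is its fundamental class.

Finally, the covering $C^k\to\tE^k$ has degree $a^k$, and the preimage of $Z$ consists of $a$ translates of $Z_C$. Hence $[Z_C]$ pushes forward in homology to $a^{k-1}[Z]$, and $[Z]$ is dual to $\mu^*\pt$.
\end{proof}

\section{Computation of the invariants by pearl diagrams}\label{sec-diagrams}

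From now on $g\geqslant2$, $N=g-1$, and $\varpi=a\sfe+b\sff$ with $a,b\geqslant1$. Graphs may have loops and multiple edges. We write $\E$ for the set of edges, $n_V$ for the valency of a vertex $V$, and $e^-$, $e^+$ for the tail and the head of an oriented edge $e$.

\subsection{Diagrams and their matrices}

\begin{defi}\label{defi-diagram}
A \textit{shape} of genus $g$ is a connected graph $\Gamma$ on the vertices $1,\dots,N$, together with a set of bivalent vertices called \textit{flat}, such that the number $r$ of non-flat vertices satisfies $b_1(\Gamma)+r=g$. A \textit{pearl diagram} $\PPP$ is a shape with an orientation and the following integers:
\begin{enumerate}[label=(\roman*)]
\item weights $w_e\geqslant1$, with equal incoming and outgoing sums at each vertex;
\item heights $h_e$, with $h_e\geqslant0$ if $e^-<e^+$ and $h_e\geqslant1$ otherwise;
\item a degree $a_V\geqslant1$ for each non-flat vertex.
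\end{enumerate}
Its degree is $(\sum a_V)\sfe+(\sum w_eh_e)\sff$.
\end{defi}

A shape has $r+2(N-r)$ edges, so there are finitely many shapes of genus $g$.

Given a diagram, take one variable $z_e$ for each edge. We say that the tail of $e$ has \textit{position} $z_e$ and that its head has position $\zeta^{h_e}z_e$. To a flat vertex we attach two linear forms, the positions of its two half-edges. To a non-flat vertex $V$ we attach the single form
$$\sum_{e^-=V}w_ez_e-\sum_{e^+=V}w_e\zeta^{h_e}z_e .$$
These forms are the rows of a square matrix $M=M(w,h)$ over $\ZZ[\zeta]$, which makes sense for all $w,h\in\ZZ^\E$. If we reverse an edge and replace $(w_e,h_e)$ by $(-w_e,-h_e)$, its column is multiplied by $\zeta^{-h_e}$, so $|\det M|$ does not change.

\subsection{The correspondence}

\begin{prop}\label{prop-correspondence}
We have $\gen{\pt^{g-1}}^S_{g,\varpi}=\sum_\PPP m(\PPP)$, where $\PPP$ runs over the pearl diagrams of genus $g$ and degree $\varpi$, and
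$$m(\PPP)=\frac{|\det M|^2}{|\Aut\PPP|}\prod_ew_e\prod_{V\text{ non-flat}}a_V^{n_V-1}\sigma_1(a_V).$$
\end{prop}

\begin{proof}
Take $L=2N$ in Section \ref{sec-necklace}, and specialize the $i$-th point to $X_i$. The components of odd index and those of even index form two smooth surfaces meeting transversally. The degeneration formula (\cite{Li2}, or \cite[Theorem 0.4.1]{AF}) states that
$$\gen{\pt^{g-1}}^S_{g,\varpi}=\sum_\GGG\frac{\prod_ew_e}{|\Aut\GGG|}\int_{\prod_eD_e}\prod_V\Omega^{\epsilon_V}_{g_V,a_V}(\mu_V),$$
where $\GGG$ runs over the connected graphs of total genus $g$ and degree $\varpi$ decorated as follows.
\begin{itemize}[label=$\ast$]
\item A vertex $V$ lies in some $X_i$ and has a genus $g_V$ and a degree $a_V$. For $i\leqslant N$, one vertex in $X_i$ carries the $i$-th marking, and $\epsilon_V$ is the number of markings of $V$.
\item An edge $e$ goes from a vertex in some $X_i$ to a vertex in the next component. It has a weight $w_e\geqslant1$, and $D_e$ is the double curve $D_i^+$.
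\item The vector $\mu_V$ lists the outgoing weights at $V$ and the opposites of the incoming ones, and has sum $0$. The class of $V$ is pulled back from the product of the adjacent $D_e$.
\end{itemize}
Since $b\geqslant1$, every vertex is adjacent to an edge, and Proposition \ref{prop-vertex} applies.

In a non-zero term, an unmarked vertex is bivalent with $g_V=a_V=0$, and contributes $[\Delta]/w$. The class $[\Delta]$ identifies the variables of its two edges, and $1/w$ cancels one of their weights. We may therefore erase the vertex and merge the two edges. A marked vertex is either bivalent with $g_V=a_V=0$, and we declare it flat, or it has $g_V=1$ and $a_V\geqslant1$. Let $h_e$ be the number of times a merged edge passes from $X_L$ to $X_1$. We obtain each pearl diagram exactly once, with the same automorphisms as $\GGG$.

Along a merged edge, the gluings compose to the multiplication by $\zeta^{h_e}$. Once the factors $a_V^{n_V-1}\sigma_1(a_V)$ are taken out, the integrand on $\tE^\E$ is thus the product of the pull-backs of $\pt$ by the rows of $M$. Its integral is the degree of $M:\tE^\E\to\tE^\E$. This is the determinant of $M$ as a real endomorphism of $\CC^\E$, namely $|\det M|^2$.
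\end{proof}

\subsection{Value of the multiplicity}
The next statement recovers the formula of \cite{Bl}. It is not needed for Theorem \ref{theo-main}. Let $\E_{\mathrm{flat}}$ be the set of edges adjacent to a flat vertex. For a cycle $\gamma$, let $h_\gamma$ be the sum of its heights, with a minus sign for the edges traversed backwards.

\begin{prop}\label{prop-explicit}
We have $m(\PPP)=0$ unless each component of the complement of the flat vertices has exactly one cycle $\gamma$. In that case,
$$\frac{|\det M|^2}{|\Aut\PPP|}=\prod_\gamma|1-\zeta^{h_\gamma}|^2\prod_{e\notin\E_{\mathrm{flat}}}w_e^2 .$$
\end{prop}

\begin{proof}
Cut each flat vertex into two leaves. The rows and columns of $M$ are then indexed by the vertices and edges of the new graph, and $M$ has one block for each component. If $\det M\neq0$, all blocks are square, which means that each component has exactly one cycle.

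Assume this is so, and expand the determinant repeatedly along the row of a leaf. Each edge outside the cycles gives a factor of modulus $1$ if it is in $\E_{\mathrm{flat}}$, and of modulus $w_e$ otherwise. A remaining cycle, once oriented coherently, has determinant $\pm(1-\zeta^{h_\gamma})\prod_{e\in\gamma}w_e$.

Finally, a non-trivial automorphism requires two edges with the same tail, head, weight and height. By balancing they avoid the flat vertices. They thus form a cycle with $h_\gamma=0$, and both sides vanish.
\end{proof}

\section{Quasi-modularity of the generating series}\label{sec-regularity}

We write $\D$ for the operator $\sfq\frac{d}{d\sfq}$ or $\sfp\frac{d}{d\sfp}$, and $E_{2k}(\sfq)=\sum_{w,h\geqslant1}w^{2k-1}\sfq^{wh}$.

\begin{theo}\label{theo-main}
We have $F_g^S(\sfp,\sfq)=\sum_\Gamma A_\Gamma(\sfp)B_\Gamma(\sfq)$, where $\Gamma$ runs over the finitely many shapes of genus $g$ without univalent vertex. Here
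$$A_\Gamma=\prod_{V\text{ non-flat}}\D^{n_V-1}E_2$$
is quasi-modular of weight $4g-4$ for $SL_2(\ZZ)$, and $B_\Gamma$ is quasi-modular of weight at most $4g-4$ for $\Gamma_1(n)$.
\end{theo}

In Sections \ref{sec-eisenstein} and \ref{sec-graph}, the integer $n\geqslant1$ is arbitrary.

\subsection{Eisenstein series}\label{sec-eisenstein}
The ring of quasi-modular forms for a congruence subgroup is generated by its modular forms and by $E_2-\frac1{24}$, which has weight $2$. The operator $\D$ preserves this ring and raises weights by $2$ \cite{KZ}. We denote by $\QMod_{\leqslant k}$ the space of sums of quasi-modular forms for $\Gamma_1(n)$ of weights at most $k$. It contains the constants.

We use Hecke's Eisenstein series (\cite{He}, see also \cite[Chapter 4]{DS}). For $k\geqslant1$ and $(c,d)\in(\ZZ/n\ZZ)^2$, they have the form
$$\sfG_k^{(c,d)}=\text{constant}+\sum_{\substack{l,s\in\ZZ,\ ls>0\\ l\equiv c\bmod n}}\sgn(s)\,s^{k-1}e^{2i\pi ds/n}\,\sfq^{ls/n}.$$
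They are modular forms of weight $k$ for $\Gamma(n)$, and $\sfG_k^v|_k\gamma=\sfG_k^{v\gamma}$ for $\gamma\in SL_2(\ZZ)$. For $k=2$, this holds after subtracting from all of them the same multiple of $E_2-\frac1{24}$.

\begin{lem}\label{lem-loop}
For $i,j\geqslant0$ and $\xi^n=1$, the series
$$T_{i,j}=\sum_{w,h\in\ZZ,\ wh>0}\sgn(w)\,w^ih^j\xi^h\sfq^{wh}$$
belongs to $\QMod_{\leqslant i+j+1}$.
\end{lem}

\begin{proof}
As $\D T_{i,j}=T_{i+1,j+1}$, we may assume $ij=0$. Write $\xi=e^{2i\pi d_0/n}$. Up to additive constants,
$$T_{0,k-1}=\sfG_k^{(0,d_0)}\qquad\text{and}\qquad T_{k-1,0}=n^{-k}\sum_{c,d}\xi^c\,\sfG_k^{(c,d)} .$$
An element of $\Gamma_1(n)$ sends $(c,d)$ to $(c,d+uc)$ for some integer $u$, so it preserves both combinations.
\end{proof}

\subsection{Quasi-modularity of graph sums}\label{sec-graph}

\subsubsection{Statement}
Let $\Gamma$ be a finite connected oriented graph. Give each vertex $V$ a real number $y_V$, these numbers being distinct modulo $\ZZ$. A \textit{flow} is a vector $w\in\ZZ^\E$ with equal incoming and outgoing sums at each vertex. For $h\in\ZZ^\E$, we set
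$$\ell_e=h_e+y_{e^+}-y_{e^-},\qquad
\rho(w,\ell)=\begin{cases}|w|&\text{if }w\ell>0,\\0&\text{otherwise.}\end{cases}$$
One may think of $\ell_e$ as the signed length of the edge $e$ wrapped around $\RR/\ZZ$.

Let $\R_d$ be the space of functions on $\ZZ^\E\times\ZZ^\E$ spanned by the products $Q(w,h)\prod_e\xi_e^{h_e}$, where $Q$ is a polynomial of degree at most $d$ and $\xi_e^n=1$. For $f\in\R_d$, define
$$\Sigma_y(\Gamma,f)=\sum_{w\text{ flow}}\ \sum_{h\in\ZZ^\E}f(w,h)\prod_e\rho(w_e,\ell_e)\,\sfq^{w_eh_e}.$$
In a non-zero term, the flow condition gives $\sum w_eh_e=\sum w_e\ell_e=\sum|w_e||\ell_e|$. Since all $|w_e|$ and $|\ell_e|$ are bounded away from $0$, each power of $\sfq$ occurs finitely many times. So $\Sigma_y(\Gamma,f)$ is a power series, and the manipulations below only involve finite sums in each degree.

\begin{theo}\label{theo-graph}
For every $f\in\R_d$, we have $\Sigma_y(\Gamma,f)\in\QMod_{\leqslant d+2|\E|}$.
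\end{theo}

\begin{rem}
The indicator function of a congruence class of heights lies in $\R_0$. Hence the theorem covers the graph sums of \cite{GM} and those of \cite[Section 5.2]{Bl}.
\end{rem}

\subsubsection{Collapsing parallel edges}

\begin{lem}\label{lem-poly}
Let $Q$ be a polynomial of degree at most $d$ in $k\geqslant1$ variables. The function
$$W\longmapsto\sum_{w_1+\dots+w_k=W}Q(w)\Big(\prod_j\rho(w_j,1)-\prod_j\rho(w_j,-1)\Big)$$
agrees on all of $\ZZ$ with a polynomial of degree at most $d+2k-1$.
\end{lem}

\begin{proof}
We may take $Q=\prod w_j^{i_j}$. The rational function $(x\frac{d}{dx})^{i+1}\frac1{1-x}$ has expansion $\sum_ww^i\rho(w,1)x^w$ at $0$, and $\sum_ww^i\rho(w,-1)x^w$ at $\infty$. Let $R$ be the product of these functions for $i=i_1,\dots,i_k$. Our sum is the difference between the coefficients of $x^W$ in the two expansions of $R$. The only pole of $R$ is at $x=1$, so this difference equals $-\Res_{u=0}R(e^u)e^{-Wu}du$. The pole has order at most $d+2k$, which gives the result.
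\end{proof}

\subsubsection{Moving a vertex around the circle}

\begin{proof}[Proof of Theorem \ref{theo-graph}]
We argue by induction on the number of vertices. If there is only one, then every $w$ is a flow and $\ell=h$. For $f=\prod_ew_e^{i_e}h_e^{j_e}\xi_e^{h_e}$, the sum is the product of the series $T_{i_e+1,j_e}$ with $\xi=\xi_e$, and Lemma \ref{lem-loop} concludes.

Otherwise, pick a vertex $V$ and define $\delta\in\ZZ^\E$ by $\delta_e=\mathbf{1}_{e^+=V}-\mathbf{1}_{e^-=V}$. Every flow satisfies $\sum w_e\delta_e=0$. As $\Gamma$ is connected, some $\delta_e$ equals $\pm1$.

\smallskip
\textbf{Step 1: a discrete primitive.} There exists $\tilde f\in\R_{d+1}$ such that
$$\tilde f(w,h-\delta)-\tilde f(w,h)=f(w,h).$$
Indeed, $\delta$ is the first vector of a basis of $\ZZ^\E$, so it suffices to treat a single variable $h$ and $\delta=1$. The difference operator sends $Q(h)\xi^h$ to $(\xi^{-1}Q(h-1)-Q(h))\xi^h$. It preserves the degree of $Q$ if $\xi\neq1$, and lowers it by exactly one if $\xi=1$. The claim follows.

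\smallskip
\textbf{Step 2: summation by parts.} Let $\Phi(t)$ be the series $\Sigma_y(\Gamma,\tilde f)$ with $y_V$ replaced by $t$. Adding $1$ to $t$ has the same effect on $\ell$ as adding $\delta$ to $h$, and the latter does not change $\sum w_eh_e$. Therefore
$$\Sigma_y(\Gamma,f)=\Phi(y_V+1)-\Phi(y_V).$$
Now $\Phi$ depends on $t$ only through the signs of the $\ell_e$. So it is locally constant, except at the points $t_0$ congruent modulo $\ZZ$ to $y_{V'}$ for some other vertex $V'$. Thus $\Sigma_y(\Gamma,f)$ is a finite sum of jumps of $\Phi$, and it suffices to treat one of them.

\smallskip
\textbf{Step 3: the jump.} Let $J$ be the set of edges joining $V$ and $V'$. Changing $y_{V'}$ by an integer amounts to translating $h$, as in Step 2. Reversing an edge amounts to changing the sign of $(w_e,h_e)$. Both operations preserve $\R_{d+1}$, so we may assume that $y_{V'}=t_0$ and that the edges of $J$ point towards $V$.

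Take $t=t_0\pm\eta$ with $\eta>0$ small. For $e\notin J$, the factor $\rho(w_e,\ell_e)$ is the same as at $t_0$. For $e\in J$, we have $\ell_e=h_e\pm\eta$, so
$$\rho(w_e,\ell_e)=\rho(w_e,h_e)+\mathbf{1}_{h_e=0}\,\rho(w_e,\pm1).$$
Expand the product over $J$, and let $I\subset J$ be the set of edges where the second summand is chosen. The terms with $I=\emptyset$ cancel in $\Phi(t_0+\eta)-\Phi(t_0-\eta)$. Each non-empty $I$ contributes
\begin{equation}\label{eq-jump}
\sum_{\substack{w\text{ flow}\\ h|_I=0}}\tilde f(w,h)\Big(\prod_{e\in I}\rho(w_e,1)-\prod_{e\in I}\rho(w_e,-1)\Big)\prod_{e\notin I}\rho(w_e,\ell_e)\,\sfq^{w_eh_e},
\end{equation}
where the $\ell_e$ are now taken at $t=t_0$.

\smallskip
\textbf{Step 4: the smaller graph.} Let $\Gamma/I$ be obtained by deleting $I$ and merging $V$ with $V'$ at the position $t_0$. It is connected, and the edges of $J\setminus I$ become loops. A vector $w$ is a flow on $\Gamma$ exactly when $(w_e)_{e\notin I}$ is a flow on $\Gamma/I$ and
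$$\sum_{e\in I}w_e=-\sum_{e\notin I}\delta_ew_e .$$
In \eqref{eq-jump}, we first sum over $(w_e)_{e\in I}$ subject to this equation. By Lemma \ref{lem-poly}, applied to each monomial of $\tilde f$, this replaces the first two factors by a function $f_I\in\R_{d+2|I|}$ of the remaining variables. So \eqref{eq-jump} equals $\Sigma_y(\Gamma/I,f_I)$. The graph $\Gamma/I$ has one vertex fewer and $|\E|-|I|$ edges. By induction, this series lies in $\QMod_{\leqslant d+2|\E|}$.
\end{proof}

\begin{expl}
Let $\Gamma$ consist of three edges from $V'$ to $V$, with $y_{V'}=0$, $y_V=-\frac12$ and $f=1$. We can take $\tilde f=-\frac13(h_1+h_2+h_3)$, and there is one jump. For $Q=1$ and $k=1,2$, Lemma \ref{lem-poly} gives $W$ and $\frac16(W^3-W)$. The term with $|I|=3$ vanishes, and the terms with $|I|=1$ and $|I|=2$ give
$$\Sigma_y(\Gamma,1)=8E_2\,\D E_2+\tfrac13(\D E_4-\D E_2)=12\sfq^2+96\sfq^3+\cdots .$$
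\end{expl}

\subsection{Application to the GW-invariants}

\subsubsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{theo-main}]
We group the diagrams of Proposition \ref{prop-correspondence} by shape. By balancing, no vertex is univalent. Fix a shape $\Gamma$ with $r$ non-flat vertices. The sum over the degrees $a_V$ factors out and gives $A_\Gamma(\sfp)$. Its weight is
$$2\sum_{V\text{ non-flat}}n_V=4|\E|-4(N-r)=4N .$$

Now choose a reference orientation of $\Gamma$ and set $y_i=i/N$. We record an edge of a diagram by $(w_e,h_e)$ if it follows the reference orientation, and by $(-w_e,-h_e)$ if it does not. Conditions (i) and (ii) of Definition \ref{defi-diagram} then say exactly that $w$ is a flow and that $w_e\ell_e>0$ for all $e$. Let $\Aut\Gamma$ be the group of automorphisms fixing the vertices, flips of loops included. It acts on these pairs $(w,h)$. For fixed $(a_V)$, the orbits are the diagrams of shape $\Gamma$, and the stabilizers are their automorphism groups. As $|\det M|$ is unaffected by the reversal of edges, the shape contributes $A_\Gamma(\sfp)B_\Gamma(\sfq)$, with
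$$B_\Gamma=\frac1{|\Aut\Gamma|}\,\Sigma_y\big(\Gamma,|\det M|^2\big).$$

The entries of $M$ and of $\overline M$ are polynomials in the $w_e$ and the $\zeta^{\pm h_e}$. They are linear in $w$ on $r$ rows, and do not involve $w$ on the others. Hence $|\det M|^2\in\R_{2r}$. By Theorem \ref{theo-graph}, $B_\Gamma$ is quasi-modular for $\Gamma_1(n)$, of weight at most $2r+2|\E|=4N=4g-4$.
\end{proof}

\subsubsection{An example and a refinement}

\begin{expl}
For $g=2$, the only shape is a non-flat vertex with a loop. We have $|\Aut\Gamma|=2$ and $M=w(1-\zeta^h)$, so that
$$F_2^S(\sfp,\sfq)=\D E_2(\sfp)\sum_{w,h\geqslant1}\tau_n(h)\,w^3\sfq^{wh}.$$
For $n=2$ this is $4\,\D E_2(\sfp)\big(E_4(\sfq)-E_4(\sfq^2)\big)$, as found in \cite{Bl}.
\end{expl}

\begin{rem}\label{rem-lambda}
This remark, unlike the rest of the paper, relies on a result of \cite{Bl}. By \cite[Section 4.3]{Bl}, the series $\sum_{g'\geqslant g}\gen{\lambda_{g'-g};\pt^{g-1}}^S_{g',\varpi}u^{2g'-2}$ counts the same diagrams, with $a_V^{n_V-1}\sigma_1(a_V)$ replaced by
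$$\sum_{j|a_V}\Big(\frac{a_V}{j}\Big)^{n_V-1}\prod_{i=1}^{n_V}\frac{2\sin(j\mu_iu/2)}{\mu_i},$$
where the $\mu_i$ are the weights at $V$. Multiply by $\sfp^{a_V}$ and sum over $a_V$. The coefficient of $u^{n_V+2s}$ is then $\D^{n_V-1}E_{2s+2}(\sfp)$ times a polynomial in the $\mu_i^2$, and this polynomial can be absorbed in the function $f$ of Theorem \ref{theo-graph}. So for each $g'\geqslant g$, the series
$$\sum_{a,b\geqslant1}\gen{\lambda_{g'-g};\pt^{g-1}}^S_{g',a\sfe+b\sff}\,\sfp^a\sfq^b$$
is also a finite sum of products of a quasi-modular form in $\sfp$ for $SL_2(\ZZ)$ and a quasi-modular form in $\sfq$ for $\Gamma_1(n)$.
\end{rem}

\end{document}
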